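\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{{}^{m}_{\,\lambda}\mathcal{H}_{\mu}^{n}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tZ}{\mathtt{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Representation type of $\HH$ for all $m$ and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the representation type of the category $\HH$ of Harish-Chandra bimodules for every semi-simple complex Lie algebra, every pair of central characters, and all exponents $1\le m,n\le\infty$. The case $(m,n)=(\infty,1)$ is a theorem of Drozd and Mazorchuk.
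\end{abstract}

\section{The result}\label{s1}

Let $\mathfrak g\ne0$ be a semi-simple complex Lie algebra with a Cartan subalgebra $\mathfrak h$ and a choice of positive roots. Fix $\lambda,\mu\in\mathfrak h^*$, dominant for the dot-action, such that $\lambda-\mu$ is integral. The weights themselves may be singular and non-integral. Let $I_\lambda$ and $I_\mu$ be the corresponding maximal ideals in the center of $U(\mathfrak g)$. For $m,n\in\{1,2,\dots,\infty\}$ let $\HH$ be the category of finitely generated $U(\mathfrak g)$-bimodules $V$ such that
\begin{enumerate}[(1)]
\item the adjoint action of $\mathfrak g$ on $V$ is locally finite, and its weights are congruent to $\lambda-\mu$ modulo the root lattice;
\item $I_\lambda^mV=0$ and $VI_\mu^n=0$, where the exponent $\infty$ means ``some power''.
\end{enumerate}
The congruence in (1) is automatic for integral $\lambda$ and $\mu$. In general it selects one block, and all blocks of Harish-Chandra bimodules arise in this way, see \cite{BG}. Unless $m=n=\infty$, the category $\HH$ is the module category of a finite-dimensional algebra, so it is of finite, tame or wild type \cite{Dr2}. For $m=n=\infty$ we call it wild if it is wild for some finite exponents. Throughout, tame means neither finite nor wild.

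Let $\W$ be the common integral Weyl group of $\lambda$ and $\mu$, and let $\G$ and $\Hh$ be their respective dot-stabilizers. These are standard parabolic subgroups of $\W$. We name a triple $(\W,\G,\Hh)$ by the Coxeter types of its members. Thus $C_r=B_r$, $B_1=A_1$, $D_3=A_3$, and $A_0=e$ is the trivial group. If $\W$ has type $D_r$, then $r\ge4$ unless stated otherwise. Interchanging the two actions interchanges $(\G,m)$ and $(\Hh,n)$, so we may assume $m\ge n$.

We say that $\G$ is of \emph{chain type} if $(\W,\G)$ is $(A_r,A_{r-1})$, $(B_r,B_{r-1})$ or $(G_2,A_1)$. Then the Bruhat order on $\W/\G$ is a chain and the $\Hh$-orbits are intervals. Their cardinalities, read from the bottom, form a composition $g=(g_1,\dots,g_t)$ of $|\W/\G|$.

\begin{theorem}\label{tmain}
In parts {\rm(I)} and {\rm(II)} assume that $\W$ is irreducible.
\begin{enumerate}[\rm(I)]
\item Let $m=n=1$, and consider triples up to interchanging $\G$ and $\Hh$. The category $\HH$ is of finite type exactly in the following cases:
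\begin{enumerate}[\rm(a)]
\item $\G=\W$ or $\G$ is of chain type, and $\Hh$ is arbitrary;
\item $(D_r,D_{r-1},A_{r-1})$ with $\G\ne\Hh$.
\end{enumerate}
It is tame exactly in the following cases, where $1\le k\le r-2$:
\begin{enumerate}[\rm(a)]\setcounter{enumii}{2}
\item $(A_r,A_k\times A_{r-k-1},A_1\times A_{r-2})$, $(D_r,D_{r-1},D_{r-1})$ with $\G=\Hh$, $(D_5,A_4,A_4)$, $(D_6,A_5,A_5)$ with $\G\ne\Hh$, or $(E_6,D_5,D_5)$;
\item $(A_r,A_k\times A_{r-k-1},A_{r-2})$, $(B_3,A_2,A_2)$, or $(D_r,D_{r-1},A_{r-2})$ with $\Hh$ obtained by removing two end nodes of the diagram.
\end{enumerate}
\item Let $m\ge2$ and $n=1$. The category $\HH$ is of finite type exactly when
\begin{enumerate}[\rm(a)]
\item $\G=\W$, or $\G$ is of chain type and $g$ is $(k)$, $(1,k)$, $(k,1)$ or $(1,k,1)$, $k\ge1$.
\end{enumerate}
It is tame exactly in the following cases:
\begin{enumerate}[\rm(a)]\setcounter{enumii}{1}
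\item $\G$ is of chain type and $g$ is $(1,1,1,1)$, $(2,k)$, $(k,2)$, $(1,1,k)$ or $(k,1,1)$, $k\ge2$;
\item $\Hh=\W$ and $(\W,\G)$ is $(A_2,e)$, $(B_2,e)$, $(G_2,e)$, $(A_3,A_1\times A_1)$, $(B_3,A_2)$ or $(D_r,D_{r-1})$;
\item $m=2$, $\G$ is of chain type and $g=(k,l)$ with $k,l\ge3$;
\item $m=2$, $\Hh=\W$ and $(\W,\G)$ is one of $(A_r,A_{r-2})$, $(B_r,B_{r-2})$, $(B_r,A_1\times B_{r-2})$ with $r\ge3$, $(A_r,A_1\times A_{r-2})$ with $r\ge4$, $(B_4,A_3)$, $(D_5,A_4)$, $(E_6,D_5)$, $(F_4,B_3)$;
\item $m=2$ and the triple is $(A_3,A_1\times A_1,A_2)$, $(B_3,A_2,B_2)$, or $(D_r,D_{r-1},A_{r-1})$ with $\G\ne\Hh$.
\end{enumerate}
\item Let $m\ge n\ge2$. The category $\HH$ is of finite type exactly when
\begin{enumerate}[\rm(a)]
\item $\dim\mathfrak h=1$, $\W=\G\Hh$ and $n<\infty$.
\end{enumerate}
It is tame exactly in the following cases:
\begin{enumerate}[\rm(a)]\setcounter{enumii}{1}
\item $\dim\mathfrak h=1$ and {\rm(a)} fails;
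\item $\dim\mathfrak h=2$, $n=2$ and $\G=\W$;
\item $\dim\mathfrak h=2$, $m=n=2$ and $\W=\G\Hh$.
\end{enumerate}
\end{enumerate}
Every case not listed is wild.
\end{theorem}

For $(m,n)=(\infty,1)$ and integral weights this is the main theorem of \cite{DM}. That theorem contains the classifications for blocks of category $\mathcal O$ \cite{FPN,BKM} and for partial coinvariant algebras \cite{GP}. Part (II) shows that the list of \cite{DM} remains valid for all $m\ge3$ and grows at $m=2$. Its proof uses the finiteness and tameness results of \cite{DM,GP}. The tameness for $\mathfrak{sl}_2$ in part (III) goes back to Gelfand and Ponomarev \cite{GePo}.

The main part is (I), which concerns Harish-Chandra modules of a complex group that have an infinitesimal character. In \cite{DM} the endomorphism algebra of the antidominant projective excludes all but a few pairs $(\W,\G)$. For $m=n=1$ this algebra is $\C$ and excludes nothing. We instead view the algebra of $\HH$ as the fibre at the origin of a graded algebra over a central subalgebra. The other fibres belong to triples of smaller rank, and they degenerate to quotients of the fibre at the origin. By a theorem of Geiss \cite{Ge}, this reduces wildness to seven small Coxeter types. For tameness we show that all triples in (I)(c) give the same algebra.

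Section~\ref{s2} treats two families of algebras, Section~\ref{s3} develops the reduction, and Section~\ref{s4} proves Theorem~\ref{tmain}. Section~\ref{s5} completes the classification by allowing $\W$ to be reducible.

\section{Representation type of two families of endomorphism algebras}\label{s2}

Maps are composed from right to left, and the types are ordered by finite $<$ tame $<$ wild. We use the following known facts on finite-dimensional $\C$-algebras.
\begin{enumerate}[(F1)]
\item The type does not increase on passing to a quotient or to a centralizer subalgebra $f\Lambda f$, $f^2=f$. An algebra is of infinite type if its separated quiver contains a cycle (a double edge counts as one). It is wild if some connected component of that quiver properly contains a cycle.
\item A $\mathbb Z$-graded algebra is wild if a finite full subcategory of its covering is wild \cite{DS}. An algebra whose quiver has no oriented cycles is wild if its Tits form is negative on some non-negative vector \cite{Pe1}.
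\item Let $\Gamma$ be commutative and local, with minimal number of generators $\edim\Gamma$. It is of finite type if and only if $\edim\Gamma\le1$. It is tame if and only if $\edim\Gamma=2$ and some relation between the generators has non-degenerate quadratic part \cite{Dr1}.
\item The double covering of a wild $\mathbb Z/2$-graded algebra is wild, because every module is a direct summand of a gradable one, see \cite{Pe2}.
\item Special biserial algebras \cite{WW} and clannish algebras \cite{CB} are not wild.
\item If $\Lambda$ degenerates to $\Lambda_0$, then the type of $\Lambda$ is at most that of $\Lambda_0$ \cite{Ga,Ge}. In particular this applies to a filtered algebra and its associated graded algebra.
\end{enumerate}

For a composition $g=(g_1,\dots,g_t)$ put
\[
\tE(g;m)=\End_{\C[x]}\Bigl(\bigoplus_{i=1}^t\C[x]/(x^{g_1+\dots+g_i})\Bigr)\Big/(x^m),\qquad x^\infty=0.
\]

\begin{theorem}\label{tchain}
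Let $m\ge2$. The algebra $\tE(g;m)$ is of finite type if $g$ is as in {\rm(II)(a)}, tame if $(g,m)$ is as in {\rm(II)(b)} or {\rm(II)(d)}, and wild otherwise.
\end{theorem}

\begin{proof}
For $m=\infty$ this is \cite[Theorem~2.1]{DM}. In general $\tE(g;m)$ is the path algebra over $\C[x]/(x^m)$ of the quiver with arrows $a_i\colon i\to i+1$ and $b_i\colon i+1\to i$, $1\le i<t$, modulo
\[
x^{g_1}e_1=0,\qquad b_ia_i=x^{g_{i+1}}e_i,\qquad a_ib_i=x^{g_{i+1}}e_{i+1}.
\]
So it depends only on the numbers $\min(g_i,m)$. Merging adjacent parts of $g$ gives a centralizer subalgebra.

The upper bounds on the type follow from the case $m=\infty$ and from $\tE((k,l);2)=\tE((2,2);2)$ for $k,l\ge2$. The separated quiver of the latter algebra is a $4$-cycle. Every $g$ outside (II)(a) can be merged to some $(k,l)$ with $k,l\ge2$, so it gives infinite type.

For $k,l,m\ge3$ the algebra $\tE((k,l);m)$ maps onto $\tE((3,3);3)$. This is the double covering of $\C[x,u]/(x^3,u^2)$ with $x$ even and $u$ odd, and it is wild by (F3) and (F4).

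Every remaining $g$ can be merged to three parts, at least two of which exceed $1$. So it suffices to treat $m=2$ and $g=(1,2,2)$, $(2,2,2)$, $(2,2,1)$, $(2,1,2)$. In the first two cases there are loops at the vertices $2$ and $3$, and (F1) gives wildness. In the last two, put $\deg x=2$ and $\deg a_k=\deg b_k=g_{k+1}$. Let $i$ and $j$ be the vertices joined to $2$ by arrows of degree $2$ and $1$ respectively. Each $e_k\tE(g;2)e_l$ is free of rank one over $\C[x]/(x^2)$. Hence the full subcategory of the covering on $j_{-1},2_0,i_0,2_2,i_2$ is a path algebra. Its arrows go from each of $2_0,i_0$ to each of $2_2,i_2$, and from $j_{-1}$ to $2_0$. This quiver is a $4$-cycle with a tail, so it is wild and (F2) applies.
\end{proof}

The second family comes from even-dimensional quadrics. For $s\ge2$ and $\kappa\in\C^\times$ put
\[
Q=\C[x,y]/(xy,\,y^2-x^{2s}),\quad U=Q/(y-\kappa x^s),\quad D=\C[x,z]/(x^2z,\,z^2+x^{2s-2}).
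\]
Then $U\cong\C[x]/(x^{s+1})$, and $D$ has the basis $1,x,\dots,x^{2s-1},z,xz$. We make $D$ a $Q$-module by $y=xz$. Let $\fm=(x,y)\subset Q$.

\begin{theorem}\label{tquad}
\begin{enumerate}[\rm(i)]
\item The algebra $\End_Q(Q\oplus D\oplus U\oplus\C)/(\fm)$ is not wild.
\item The algebra $\End_Q(Q\oplus U)/(\fm^m)$ is tame for $m=2$ and wild for $m\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The $Q$-module $D$ has generators $1,z$ and relations $y\cdot1=x\cdot z$, $y\cdot z=-x^{2s-1}\cdot1$. So we have homomorphisms
\[
\begin{array}{llll}
\alpha\colon\C\to D,&1\mapsto xz;&\quad\alpha^*\colon D\to\C,&(1,z)\mapsto(0,1);\\
\beta\colon Q\to D,&1\mapsto1;&\quad\beta^*\colon D\to Q,&(1,z)\mapsto(x,-y);\\
\gamma\colon U\to D,&1\mapsto\kappa z-x^{s-1};&\quad\gamma^*\colon D\to U,&(1,z)\mapsto(1,\kappa x^{s-1}).
\end{array}
\]
Let $\Lambda$ be the $Q$-algebra generated by these maps and the four idempotents. We claim that it is the whole endomorphism algebra. Evaluation at $1$ and $z$ gives
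\[
\gamma\gamma^*=\kappa z-x^{s-1}+(\kappa^2+1)x^{s-2}\alpha\alpha^*,
\]
so $\Lambda$ contains multiplication by $z$ on $D$. The $Q$-module $\Hom(Q,D)$ is generated by $\beta,z\beta$, and $\Hom(\C,D)$ by $\alpha,z\alpha$. An endomorphism of $D$ killing $1$ factors through $\alpha^*$, so $\End(D)\subset\Lambda$. The kernel of $y-\kappa x^s$ on $D$ has the basis $\kappa z-x^{s-1},xz,x^s,\dots,x^{2s-1}$. Hence $\Hom(U,D)$ is generated by $\gamma$ and $\alpha\alpha^*\gamma$. The surjections $Q\to U$ and $U\to\C$ are $\gamma^*\beta$ and $\kappa^{-1}\alpha^*\gamma$.

The remaining homomorphisms are dual to those already found. Indeed, with $\deg x=2$, $\deg y=2s$ and $\deg z=2s-2$, the four modules are graded complete intersections, so they are self-dual after a shift. The maps $\alpha,\beta,\gamma$ span the lowest components of their Hom spaces, in degrees $1,1,s-1$. The starred maps have the same degrees, so they are the dual maps up to scalars. Thus $\Lambda$ is stable under duality, and the claim follows.

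We also have
\[
\alpha^*\alpha=\alpha^*\beta=\beta^*\alpha=0,\quad\beta^*\beta=x,\quad\gamma^*\gamma=(\kappa^2-1)x^{s-1},\quad\beta\beta^*+2\alpha\alpha^*=x.
\]
Put $T=Q\oplus\C$, $\sigma=(\beta,\alpha)\colon T\to D$ and $\sigma^*=(\beta^*,2\alpha^*)^t\colon D\to T$. Let $\varepsilon$ be the projection of $T$ onto $Q$. Then $\Lambda/(\fm)$ is a quotient of the algebra with quiver $U\rightleftarrows D\rightleftarrows T$, an additional loop $\varepsilon$ at $T$, and relations
\[
\gamma^*\gamma=\sigma^*\sigma=\sigma\sigma^*=0,\qquad\varepsilon^2=\varepsilon .
\]
This algebra is clannish with special loop $\varepsilon$, so (F5) applies.

(ii) Over $Q$ the endomorphism algebra is generated by the idempotents, the projection $u\colon Q\to U$, and the map $v\colon U\to Q$, $1\mapsto\kappa y+x^s$. Here $vu=\kappa y+x^s$ and $uv=(\kappa^2+1)x^s$. So over $\C$ it is generated by the idempotents, $u$, $v$ and the central element $x$. Modulo $\fm^2$ we have $x^2=uv=0$, and the algebra defined by these relations is tame by \cite[Lemma~4.2]{DM}. Our quotient is of infinite type because $\edim Q/\fm^2=2$.

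For $m\ge3$ we use the fragment from \cite[Section~3, Case~B]{DM}. Factor out $\fm^3$, $x^2e_U$ and $xv$. The quotient has the basis
\[
e_Q,\ xe_Q,\ x^2e_Q,\ vu,\ e_U,\ xe_U,\ u,\ xu,\ v,
\]
and it is graded with $x,u,v$ in degree $1$. The full subcategory of its covering on $Q_0,Q_1,Q_2,U_1,U_2$ has the arrows
\[
Q_0\to Q_1\to Q_2,\qquad Q_0\to U_1\to U_2,\qquad Q_1\to U_2,\qquad U_1\to Q_2
\]
and a single relation, from $Q_0$ to $U_2$. Its Tits form at $(1,2,2,2,2)$ is $17-20+2<0$. Now apply (F2).
\end{proof}

\section{The algebras associated with $\HH$}\label{s3}

Let $R=\C[\mathfrak h^*]$, and let $\fm_\G\subset R^\G$ and $\fm_\Hh\subset R^\Hh$ be the homogeneous maximal ideals. Put
\[
\tZ=R^\G\otimes_{R^\W}R^\Hh,\qquad\tC=\tZ/\fm_\Hh\tZ,
\]
and let $\fm$ be the maximal ideal of $\tC$. The ring $\tZ$ is reduced, and it is free of rank $|\W/\G|$ over $R^\Hh$. The components $Y_p$ of $\Spec\tZ$ correspond to the double cosets $p=\G w\Hh$. The normalization of $Y_p$ has coordinate ring $R_p\cong R^{\G\cap w\Hh w^{-1}}$. We write $0$ for the smallest double coset.

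Singular Soergel bimodules are the sums of summands of Bott--Samelson bimodules $R\otimes_{R^{s_1}}\dots\otimes_{R^{s_l}}R$, restricted to $\tZ$. Here the $s_i$ are simple reflections of $\W$. We recall three facts about them.
\begin{enumerate}[(S1)]
\item Up to shift there is one indecomposable $N_p$ for each $p$. It is free over $R^\Hh$ and has support $\bigcup_{q\le p}Y_q$. We have $N_0=R_0$, and $N_p=\tZ$ for the largest $p$. Induction to the invariants of smaller parabolic subgroups preserves indecomposability. If $0$ is the only double coset below $p$, the two support filtrations give exact sequences
\[
0\to F'\to N_p\to R_p\to0,\qquad0\to R_p\to N_p\to F\to0,
\]
where $F$ and $F'$ are non-zero graded free $R_0$-modules. See \cite{Wi}.

\item Put $\tB=\End_\tZ(\bigoplus_pN_p)$ and $\tB^{m,n}=\tB/(\fm_\G^m,\fm_\Hh^n)$. Then $\HH$ is equivalent to the category of finite-dimensional $\tB^{m,n}$-modules, an infinite exponent meaning that the ideal acts nilpotently. For $n=1$ this follows from \cite[Theorem~5.9]{BG} and \cite{So1}. For general $n$ see \cite{So2,St} in the integral case and \cite[Theorem~1.2]{Vu} in the non-integral case.

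\item Let $X$ be the partial flag variety of type $\G$ of a complex group with Weyl group $\W$. The orbit closures $X_p\subset X$ of the parabolic subgroup of type $\Hh$ are indexed by the double cosets. Then $\tC=H^*(X)$, the module $M_p=N_p/\fm_\Hh N_p$ is the self-dual module $I\!H^*(X_p)$, and
\[
\tB^{m,1}=\End_\tC\Bigl(\bigoplus_pM_p\Bigr)\Big/(\fm^m).
\]
In the cohomological grading,
\begin{equation}\label{ehom}
\sum_i\dim\Hom^i_\tC(M_p,M_q)\,v^i=\sum_wh_{w,p}h_{w,q},\qquad h_{w,p}=v^{\dim X_p-\dim w}P_{w,p}(v^{-2}).
\end{equation}
Here $w$ runs over the Schubert cells and $P_{w,p}$ is the Kazhdan--Lusztig polynomial of $X_p$ along $w$. See \cite{So1,So2,BGS}; the comparison with bimodules reduces to $\G=\Hh=e$ by \cite[Theorem~3]{Wi}.
\end{enumerate}

The closed orbit $X_0$ is smooth, so $M_0$ is a quotient of $\tC$. Thus $\tZ\to R_0$ is onto and $Y_0$ is an affine space. By (S3), enlarging $\Hh$ replaces $\tB^{1,1}$ by a centralizer subalgebra. By symmetry, so does enlarging $\G$.

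The varieties of maximal isotropic subspaces for $B_r$ and $D_{r+1}$ coincide, together with their Schubert cells. Hence
\begin{equation}\label{espin}
\tB^{m,1}(B_r,A_{r-1},\Hh)\cong\tB^{m,1}(D_{r+1},A_r,\widetilde\Hh).
\end{equation}
Here $\widetilde\Hh$ has the same nodes as $\Hh$ among $1,\dots,r-1$. It has both nodes $r,r+1$ if $\Hh$ has the node $r$, and neither otherwise.

Let $\W'$ be a standard parabolic subgroup of $\W$, and let $u$ and $w$ be shortest in $\W'u\G$ and $\W'w\Hh$. Then $\G'=\W'\cap u\G u^{-1}$ and $\Hh'=\W'\cap w\Hh w^{-1}$ are standard parabolic subgroups. We call $(\W',\G',\Hh')$ a \emph{localization} of $(\W,\G,\Hh)$. Equivalently, write $\G$ and $\Hh$ as the stabilizers of real dominant vectors $\xi$ and $\eta$. Choose any vectors in $\W\xi$ and $\W\eta$, move them by $\W'$ into its dominant chamber, and take their stabilizers in $\W'$.

\begin{proposition}\label{ploc}
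For every localization, the type of $\tB^{1,1}(\W',\G',\Hh')$ is at most the type of $\tB^{1,1}(\W,\G,\Hh)$.
\end{proposition}

\begin{proof}
We use the familiar device of completing Soergel bimodules away from the origin. Choose $\nu\in\mathfrak h^*$ whose stabilizer for the linear action of $\W$ is $\W'$. For $x\in\W\nu$ let $u_x$ be the shortest element with $u_xx=\nu$. Use it to identify the completion of $R$ at $x$ with the completion $\hat R$ at $\nu$. For a Bott--Samelson bimodule $L$, the completion $L_{x,y}$ at $(x,y)$ is then an $\hat R$-bimodule, and
\[
(L\otimes_RL')_{x,y}=\bigoplus_{z\in\W\nu}L_{x,z}\otimes_{\hat R}L'_{z,y}.
\]
Take $L=R\otimes_{R^s}R$ and apply Deodhar's lemma. If $sx\ne x$, then $u_{sx}=u_xs$, so $L_{x,x}\cong L_{x,sx}\cong\hat R$. If $sx=x$, then $t=u_xsu_x^{-1}$ is a simple reflection of $\W'$ and $L_{x,x}\cong\hat R\otimes_{\hat R^t}\hat R$. All other $L_{x,y}$ vanish.

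Consequently, for any $L$, each $L_{x,y}$ is a direct sum of completed Bott--Samelson bimodules for $\W'$. For fixed $x,y$ every such bimodule occurs for some $L$: put reduced words for $u_x^{-1}$ and $u_y$ before and after its word.

Now let $x=u^{-1}\nu$ and $y=w^{-1}\nu$, and let $\mathfrak n\subset\tZ$ be the maximal ideal of the image of $(x,y)$. The completion of $L$ at $\mathfrak n$ is the sum of the $L_{x',y'}$ over $x'\in\G x$ and $y'\in\Hh y$. As $u$ is shortest in its double coset, $u_{x'}\in u\G$. So the map $R^\G\to\hat R$ given by $u_{x'}$ does not depend on $x'$, and it identifies the completion of $R^\G$ with $\hat R^{\G'}$. The same holds on the right.

Thus the completed singular Soergel bimodules of the two triples have the same indecomposable summands over $\hat R^{\G'}\hat\otimes\hat R^{\Hh'}$. Their endomorphism algebras are Morita equivalent over this ring. Translation by $\nu$ commutes with $\W'$, so reduction modulo the maximal ideal shows that $\tB/\mathfrak n\tB$ is Morita equivalent to $\tB^{1,1}(\W',\G',\Hh')$.

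Finally, filter $\tB/\mathfrak n\tB$ by degree. For homogeneous $f\in\tZ$ of positive degree, $f-f(x,y)$ lies in $\mathfrak n$ and has leading term $f$. Hence the associated graded algebra is a quotient of $\tB^{1,1}$, and (F6) applies.
\end{proof}

\begin{lemma}\label{lwild}
The algebra $\tB^{1,1}$ is of infinite type for $(A_1\times A_1,e,e)$. It is wild for
\begin{gather*}
(A_2,e,e),\quad(B_2,e,e),\quad(G_2,e,e),\quad(A_3,A_1\times A_1,e),\\
(A_4,A_1\times A_2,A_1\times A_1),\quad(A_5,A_2\times A_2,A_2\times A_2),\quad(D_4,A_3,A_1\times A_1\times A_1).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{ehom} the radical of $\tB^{1,1}$ is its part of positive degree. There are arrows of degree $1$ in both directions between $p$ and $q$ whenever $X_q$ is a divisor in $X_p$. So for $\G=\Hh=e$ the separated quiver contains the Hasse diagram of $\W$. This settles rank two.

In the other cases we choose $p$ and $q$ as in the table, which covers all the triples up to diagram automorphisms. In a Grassmannian, $X_{i_1i_2\dots}$ consists of the subspaces $V$ with $\dim(V\cap F_{i_k})\ge k$ for all $k$.
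\[
\begin{array}{c|c|c|c}
X&\text{flag defining }\Hh&X_p&X_q\\\hline
\Gr(2,4)&F_1\subset F_2\subset F_3&X_{24}&X_{13}\\
\Gr(2,5)&F_1\subset F_3&X_{35}&X_{13}\\
\Gr(2,5)&F_2\subset F_3&X_{35}&X_{12}\\
\Gr(2,5)&F_2\subset F_4&X_{24}&X\\
\Gr(3,6)&F_3&X_{236}&X\\
\text{quadric in }\mathbb P^7&\text{isotropic }F_2&X\cap\mathbb P(F_2^\perp)&X
\end{array}
\]
Each $X_p$ has two Schubert divisors. Transversally to its singular locus it is the cone over $\mathbb P^k\times\mathbb P^k$, where $k=2$ for $X_{236}$ and $k=1$ otherwise. This locus has codimension $2k+1$ and Kazhdan--Lusztig polynomial $1+t+\dots+t^k$. So three of the $h_{w,p}$ have a linear term, and $\dim\End^2(M_p)\ge3$. As $\dim H^2(X)=1$, the degree $2$ part of $e_p\tB^{1,1}e_p$ has dimension at least two.

The same data give $\Hom^1(M_p,M_q)=0$ in every row. Hence the centralizer subalgebra at $p,q$ is zero in degree $1$, and its quiver has two loops at $p$. It also has an arrow $p\to q$, since $\Hom(M_p,M_q)$ is non-zero modulo $\fm$ by Nakayama's lemma. It is wild by (F1).
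\end{proof}

\begin{lemma}\label{lsmooth}
Suppose that all $X_p$ are rationally smooth. If they form a chain under inclusion, then $\tB^{1,1}$ is of finite type. If their Hasse diagram is a square, then $\tB^{1,1}$ is not wild.
\end{lemma}

\begin{proof}
Here $M_p=H^*(X_p)$ is the quotient of $\tC$ by the span of the classes dual to the cells outside $X_p$. In both cases $X_p\cap X_q=X_o$ for some $o$. Self-duality gives
\[
\Hom(M_p,M_q)\cong(M_p\otimes_\tC M_q)^*\cong M_o .
\]
By dimension, this module is generated by $M_p\twoheadrightarrow M_o\hookrightarrow M_q$. So $\tB^{1,1}$ is a quotient of the path algebra of the doubled Hasse diagram by all $2$-cycles. It is therefore special biserial. For a chain no string can turn back, so there are only finitely many indecomposables; see also \cite[Theorem~2.13]{LW}.
\end{proof}

The triples in (I)(c) have three double cosets each. We now show that they share a normal form. From here on, degrees are polynomial degrees.

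\begin{lemma}\label{lform}
For every triple in {\rm(I)(c)}, the ring $\tZ$ is a polynomial ring over
\[
\tZ_0=\C[a,b,c,d,\delta]/(ad+bc,\ ac+\delta bd),
\]
with all variables homogeneous of positive degree.
\end{lemma}

\begin{proof}
Let $q=(u-t)^2-\delta$, and let two polynomials in $u$ have remainders $a+b(u-t)$ and $c+d(u-t)$ modulo $q$. The relations of $\tZ_0$ say exactly that $q$ divides their product.

{\bf Type $A$.} The ring $\tZ$ is defined by $ff'=qq'$, where $f,f',q,q'$ are generic monic polynomials of degrees $k+1$, $r-k$, $2$, $r-1$. Eliminating $q'$ leaves the condition $q\mid ff'$. Since $\deg f,\deg f'\ge2$, the coefficients of $q$ and of the two remainders are part of a coordinate system.

{\bf Types $(D_5,A_4,A_4)$ and $(D_6,A_5,A_5)$.} For generic monic $f,g$ of degree $r$, the equations are $f(v)f(-v)=g(v)g(-v)$ and $f(0)=\pm g(0)$, with the upper sign if $\G=\Hh$. Put $u=v^2$ and write $f=f_0(u)+vf_1(u)$, and likewise for $g$. The equations become
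\[
f_0\mp g_0=uh,\qquad h\,(f_0\pm g_0)=(f_1-g_1)(f_1+g_1).
\]
For $r=5$ the polynomial $q=(f_1+g_1)/2$ is monic and quadratic. Eliminating $f_1-g_1$ leaves $q\mid h(f_0\pm g_0)$, with generic factors of degrees at most $1$ and $2$. For $r=6$ and the lower sign, $q=h/2$ is monic and quadratic. Eliminating $f_0-g_0$ leaves $q\mid(f_1-g_1)(f_1+g_1)$, with generic factors of degree at most $2$.

{\bf Type $(D_r,D_{r-1},D_{r-1})$, $r\ge3$.} Put $s=r-1$, $x=x_1$ and $y=(\sqrt{-1})^sx_2\cdots x_r$. Define $\Psi(u)=u^s+\sum_{j<s}\psi_ju^j$ by $\prod_i(u-x_i^2)=u\Psi(u)+\mathrm{const}$. Then $\Psi(x^2)=y^2$, and
\[
R^\G=\C[x,y,\psi_1,\dots,\psi_{s-1}],\qquad R^\W=\C[xy,\psi_0,\dots,\psi_{s-1}].
\]
(Here and below we omit coordinates on the $\W$-fixed part of $\mathfrak h^*$.) Denote the copies of $x,y$ in $R^\Hh$ by $x',y'$. The two relations of $\tZ$ take the required form for
\begin{equation}\label{ecoord}
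a=y-y',\quad b=x-x',\quad c=y+y',\quad d=x+x',\quad\delta=-\frac{\Psi(x^2)-\Psi(x'^2)}{x^2-x'^2},
\end{equation}
and $\delta$ can replace the coordinate $\psi_1$.

{\bf Type $E_6$.} The two subgroups of type $D_5$ are conjugate, so $\tZ$ does not depend on whether $\G=\Hh$. By \cite{DZ}, $\tC$ has generators of degrees $1,4$ and relations of degrees $9,12$. So $\tZ$ has generators of degrees $1,1,2,4,4,5,6,8$ and two relations $F_9,F_{12}$. The three rings $R_p$ are the invariants of $D_5$, $D_4$ and $A_4$, with generators of degrees
\[
(1,2,4,5,6,8),\qquad(1,1,2,4,4,6),\qquad(1,1,2,3,4,5).
\]
The first two components are affine spaces, being $Y_0$ for $\G=\Hh$ and for $\G\ne\Hh$ respectively. The third is not, because $\tZ$ has no generator of degree $3$. Comparing degrees, the first two have ideals $(a,b)$ and $(c,d)$, where $a,b,c,d$ are coordinates of degrees $4,1,8,5$. Both relations lie in $(a,b)\cap(c,d)$, so
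\[
F_9=k_1ad+k_2bc+\gamma\,bd,\qquad F_{12}=k_3ac+\varphi\,ad+\psi\,bc+\delta\,bd,\qquad k_i\in\C.
\]
If $k_3=0$, then $(b,d)$ defines a third component that is an affine space. So $k_3\ne0$. If $k_1=0$ or $k_2=0$, the same contradiction comes from $(b,k_3c+\varphi d)$ or $(d,k_3a+\psi b)$. We may thus rescale to $k_1=k_2=k_3=1$.

Substitute $a+\theta b$ for $a$ and $c+\theta'd$ for $c$, where $\theta+\theta'=-\gamma$ and $\theta+\psi=\theta'+\varphi$. After subtracting a multiple of $F_9$ from $F_{12}$, we get the relations of $\tZ_0$, with a new $\delta$ of degree $6$. If $\delta$ did not involve the coordinate of degree $6$, that coordinate would be a free variable of $\tZ$, and every $R_p$ would need a generator of degree $6$. This fails for the third ring. So $\delta$ is a coordinate.
\end{proof}

\begin{proposition}\label{ptame}
The algebras $\tB^{1,1}$ of the triples in {\rm(I)(c)} are all isomorphic. No triple in {\rm(I)(c)} or {\rm(I)(d)} gives a wild algebra $\tB^{1,1}$.
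\end{proposition}

\begin{proof}
Take a triple in (I)(c), with double cosets $0<1<2$. We suppress the free variables of Lemma~\ref{lform}. Two components have the ideals $(a,b)$ and $(c,d)$. The third is not normal, and its normalization is
\[
\C[b,d,\tau],\qquad a=-b\tau,\quad c=d\tau,\quad\delta=\tau^2.
\]
By the symmetry $(a,b)\leftrightarrow(c,d)$ we may assume $N_0=R_0=\tZ/(a,b)$. Also $N_2=\tZ$.

To find $N_1$, use the sequences in (S1). The submodules $F'$ and $R_1$ have different associated primes, so they meet in zero. The composite $R_1\to N_1\to R_1$ is multiplication by some $\zeta\in\End_\tZ(R_1)=R_1$. Hence $N_1$ is the fibre product of $R_1$ and $F$ over their common quotient $R_1/(\zeta)$. As $N_1$ is indecomposable, $\zeta$ is not a unit. As $a$ and $b$ kill $F$, the element $\zeta$ divides both of them in $R_1$. This rules out $R_1=\tZ/(c,d)$. Therefore $R_1=\C[b,d,\tau]$ and $(\zeta)=(b)$.

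The graded projective cover of $\C[d,\tau]$ over $R_0=\C[c,d,\delta]$ is $\C[c,d,\tau]$. Any further free summand of $F$ would split off $N_1$. It follows that
\begin{equation}\label{eN1}
N_1\cong\tZ[\tau]/\bigl(\tau^2-\delta,\ a+b\tau,\ b(c-d\tau)\bigr).
\end{equation}
So all three modules are obtained from fixed $\tZ_0$-modules by adjoining the free variables. These variables vanish in $\tB^{1,1}$, which proves the first claim.

Next take $(D_r,D_{r-1},\Hh)$ with $r\ge3$, where $\Hh$ is obtained by removing the nodes $1$ and $r$. Then $X$ is a quadric of dimension $2s$, and $\tC=Q$. The $X_p$ are a point, a linear space $\mathbb P^s$, a tangent hyperplane section, and $X$. On $\mathbb P^s$ we have $x_2\cdots x_r=(-x_1)^s$, so its cohomology is $U$ with some $\kappa\ne0$. The hyperplane section is the middle orbit closure for $(D_r,D_{r-1},D_{r-1})$. Setting $x'=y'=\psi_j=0$ in \eqref{ecoord} and \eqref{eN1} shows that its module is $D$, with $z=-\tau$. So $\tB^{1,1}$ is not wild, by Theorem~\ref{tquad}(i). Dropping $U$ gives the same for (I)(c). The triple $(B_3,A_2,A_2)$ follows from the case $r=4$ by \eqref{espin} and triality.

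Now take type $A$ in (I)(d), with $\Hh=S_1\times S_1\times S_{r-1}$. Its ring is $\tZ[\sqrt\delta]$, where $\tZ$ is the ring for $S_2\times S_{r-1}$. Three of its four indecomposables are induced from $N_0,N_1,N_2$. The fourth belongs to the smooth variety $\{V:F_1\subset V\}$, so it is cyclic. Being free over $R^\Hh$, it is the reduced coordinate ring of its support. This support consists of the preimage of $Y_0$ and one of the two components over $Y_1$. These two are interchanged by $\sqrt\delta\mapsto-\sqrt\delta$. So $\tB^{1,1}$ does not depend on $r$ and $k$, and for $A_3=D_3$ we have just seen that it is not wild.

Up to diagram automorphisms and interchanging $\G$ and $\Hh$, two families remain. In the first, $X$ is the variety of pairs (line $\subset$ hyperplane). For a fixed subspace $F$, the proper $X_p$ are given by ``line $\subset F$'', by ``$F\subset$ hyperplane'', and by both conditions. In the second, $X$ is a quadric, and the proper $X_p$ are two maximal linear spaces and their intersection. Lemma~\ref{lsmooth} applies to both.
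\end{proof}

The last two lemmas are needed for $m\ge2$, $n=1$.

\begin{lemma}\label{ledim}
Let $\W$ be irreducible and $\G\ne\W$. Then $\edim\tC=1$ if and only if $\G$ is of chain type, and $\edim\tC=2$ if and only if $(\W,\G)$ occurs in {\rm(II)(c)} or {\rm(II)(e)}.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\W$, and express the basic $\W$-invariants through the basic $\G$-invariants. Then $r-\edim\tC$ is the rank of their linear parts.

In the classical types, $\G$ is a product of symmetric groups, the largest being $S_k$, and possibly of a factor $B_l$ or $D_l$ (put $l=0$ if there is none). The basic $\W$-invariants are coefficients of $\prod(u-x_i)$ or $\prod(u^2-x_i^2)$, together with $\prod x_i$ in type $D$. Reading off their linear parts gives
\[
\edim\tC=\begin{cases}
r+1-k&\text{for }A_r,\\
r-\max(l,\lfloor k/2\rfloor)&\text{for }B_r,\\
r-\max(l-1,\lfloor k/2\rfloor)&\text{for }D_r,\ k<r,\\
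\lfloor r/2\rfloor&\text{for }D_r,\ k=r.
\end{cases}
\]
This gives the classical part of both lists, and $G_2$ is immediate.

In the other types, $\edim\tC\le2$ forces at least $r-2$ degrees of $\W$ to be degrees of $\G$. The two largest degrees never are. So $\G$ must have the degrees $2,6$ for $F_4$, $2,5,6,8$ for $E_6$, $2,6,8,10,12$ for $E_7$, and $2,8,12,14,18,20$ for $E_8$. This leaves $(F_4,B_3)$ and $(E_6,D_5)$. For these, $\tC$ is minimally generated in degrees $1$ and $4$, by \cite{DZ}.
\end{proof}

\begin{lemma}\label{lclosed}
Let $\W$ be arbitrary, $\edim\tC=2$ and $X_0\ne X$. Let $\zeta\in\tC$ be the class of $X_0$. If $\tB^{2,1}$ is not wild, then $\zeta\notin\fm^2$ and $\edim H^*(X_0)\le1$.
\end{lemma}

\begin{proof}
Consider the centralizer subalgebra $\End(\tC\oplus M_0)/(\fm^2)$. The Hom spaces between $\tC$ and $M_0$ are generated by the restriction map and the Gysin map. Both composites of these maps are multiplication by $\zeta$. If $\zeta\in\fm^2$, the quiver has two loops and a further arrow at the vertex $\tC$, so the algebra is wild.

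Otherwise $\fm=(x,\zeta)$ for some $x$. If $\edim M_0=2$, all four Hom spaces become free of rank one over $\tC/\fm^2$. The algebra is then the double covering of $\C[x,u]/(x^2,xu^2,u^4)$, with $u$ odd and $u^2=\zeta$. It is wild by (F3) and (F4).
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{s4}

{\bf Part (I).} The triples in (a) and (b) are of finite type by Lemma~\ref{lsmooth}. Those in (c) and (d) are not wild by Proposition~\ref{ptame}.

To see that the latter are of infinite type, it suffices, by Proposition~\ref{ptame} and \eqref{espin}, to treat type $A$ and the triples $(D_r,D_{r-1},\Hh)$. In type $A$ both orbits $\W\xi$ and $\W\eta$ contain a vector with $x_1\ne x_2$ and $x_3\ne x_4$. In type $D$ both contain a vector with $x_{r-1}\ne\pm x_r$. So $(A_1\times A_1,e,e)$ is a localization, and Proposition~\ref{ploc} and Lemma~\ref{lwild} apply.

Now take a triple outside (a)--(d). It suffices to reach a wild triple of Lemma~\ref{lwild} by localizing and by enlarging the subgroups. In rank two the triple is already one of these.

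Suppose first that $\W$ is simply laced. Call a subgroup \emph{minuscule} if it is the stabilizer of a minuscule fundamental weight. Let $\eta$ be the sum of the fundamental weights at the nodes outside $\Hh$. If $\Hh$ is not minuscule, the highest root has $\eta$-degree at least $2$. The nilradical of a parabolic subalgebra is generated in degree $1$, so there are roots $\alpha,\beta$ of degree $1$ whose sum is a root. They span a parabolic subsystem of type $A_2$, and all such subsystems are conjugate. Hence:
\begin{quote}
$(*)$ If $\Hh$ is not minuscule, then for any subdiagram $A_2$ the orbit $\W\eta$ contains a vector that is regular for it.
\end{quote}
If neither subgroup is minuscule, we therefore reach $(A_2,e,e)$. This settles $E_8$, and in the other simply laced types we may assume that $\G$ is minuscule.

\emph{Type $A$.} The subgroups correspond to compositions of $r+1$. Localization allows us to decrease their parts in any way that keeps the two sums equal. The composition of $\G$ has two parts, both at least $2$. If that of $\Hh$ has at least four parts, we reach $(2,2)$ and $(1,1,1,1)$. If it has three parts, two of them exceed $1$, as we are outside (d). We then reach permutations of $(2,3)$ and $(1,2,2)$. If it has two parts, all four parts are at least $3$, as we are outside (c). We then reach $(3,3)$ and $(3,3)$.

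\emph{Type $D$.} Let $\Sigma$ be the set of nodes outside $\Hh$. If it contains an inner node $j$, enlarge $\Hh$ so that $\eta=(1^j,0^{r-j})$. Localizing to $D_4$ with the vector $(1,1,0,0)$ gives the last triple of Lemma~\ref{lwild}. So let $\Sigma$ consist of end nodes.

Suppose $\xi=(1,0,\dots,0)$, which by triality we may assume if $r=4$. Then $|\Sigma|=3$ and $\eta=(2,1,\dots,1,0)$. Localizing to $D_3$ with $(1,0,0)$ and $(2,1,0)$ gives $(A_3,A_1\times A_1,e)$.

Suppose $\xi=(1,\dots,1,\pm1)$ and $r\ge5$. If $|\Sigma|\ge2$, enlarge $\Hh$ so that $|\Sigma|=2$. We may then take $\eta$ conjugate to $(a,1,\dots,1)$ with $a\in\{0,\pm2\}$. Localizing to $A_4$ with $(1,1,1,-1,-1)$ or its negative, and with $(a,1,1,-1,-1)$, gives a wild triple. If $|\Sigma|=1$, then $\Hh$ has type $A_{r-1}$, and either $r\ge7$, or $r=6$ and $\G=\Hh$. After a diagram automorphism if necessary, both orbits contain a vector beginning with $(1,1,1,-1,-1,-1)$. This gives the wild triple in $A_5$.

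\emph{Types $E_6$ and $E_7$.} The orbit $\W\xi$ contains a half-spin orbit of $D_5$. If $\Hh$ is not minuscule, $(*)$ gives a localization $(D_5,A_4,\Hh')$ with $\Hh'$ proper and not minuscule. This is wild by type $D$. If $\Hh$ is minuscule, we are in $E_7$ and $\G=\Hh$. The orbit contains a half-spin orbit of $D_6$, so we reach $(D_6,A_5,A_5)$ with equal subgroups, which is wild.

\emph{Type $B_r$, $r\ge3$.} If neither subgroup has type $A_{r-1}$, both orbits contain a vector with three distinct coordinates, and we reach $(A_2,e,e)$. If $\G$ has type $A_{r-1}$, apply \eqref{espin}. The set of nodes outside $\widetilde\Hh$ is stable under $r\leftrightarrow r+1$. By type $D$, the algebra is wild unless this set is $\{1\}$, or $r=3$ and it is $\{3,4\}$. These two cases belong to (a) and (d).

\emph{Type $F_4$.} Enlarge both subgroups to maximal ones. By the symmetry of the Coxeter diagram we may assume that $\xi$ is $\omega_1=(1,1,0,0)$ or $\omega_2=(2,1,1,0)$. The orbits of $\omega_1,\omega_2$ contain vectors ending in $(1,1,0)$. Those of $\omega_3,\omega_4$ contain vectors ending in $\frac12(1,1,1)$. Localizing to $B_3$ gives $(B_3,A_1\times A_1,A_1\times A_1)$ or $(B_3,A_1\times A_1,A_2)$. Both are wild by type $B$. This proves (I).

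\medskip
{\bf Part (II).} The algebra $\tC/\fm^m$ is a centralizer subalgebra of $\tB^{m,1}$, so $\edim\tC\ge3$ implies wildness. If $\G=\W$, then $\tB^{m,1}=\C$. If $\G$ is of chain type, then $\tC$ is a truncated polynomial ring and $\tB^{m,1}=\tE(g;m)$, so Theorem~\ref{tchain} applies. By Lemma~\ref{ledim} there remain the pairs in (c) and (e), for which $\edim\tC=2$.

Let $\Hh=\W$, so that $\tB^{m,1}=\tC/\fm^m$. By (F3) this is tame for $m=2$, and for $m\ge3$ it has the same type as $\tC$. By \cite[Theorem~7.2]{GP}, $\tC$ is tame exactly for the pairs in (c).

Let $\Hh\ne\W$. Then $X_0\ne X$, since $\W$ is irreducible. Suppose that $\tB^{m,1}$ is not wild, and let $1$ and $d$ be the degrees of the generators of $\tC$. Lemma~\ref{lclosed} gives $\dim X_0\ge\dim X-d$. It also shows, with Lemma~\ref{ledim}, that $X_0$ is a point or comes from a subgroup of chain type in one factor of $\Hh$. So $\dim X_0\le r-1$ if $\W$ is simply laced, and $\dim X_0\le2r-3$ in general. The relevant numbers are as follows.
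\[
\begin{array}{c|c|c||c|c|c}
(\W,\G)&\dim X&d&(\W,\G)&\dim X&d\\\hline
(A_r,A_{r-2}),\ r\ge2&2r-1&1&(B_3,A_2)&6&3\\
(A_r,A_1\times A_{r-2}),\ r\ge3&2r-2&2&(B_4,A_3),\,(D_5,A_4)&10&3\\
(B_r,B_{r-2}),\ r\ge2&4r-4&1&(E_6,D_5)&16&4\\
(B_r,A_1\times B_{r-2}),\ r\ge3&4r-5&2&(F_4,B_3)&15&4\\
(D_r,D_{r-1})&2r-2&r-1&(G_2,e)&6&1
\end{array}
\]
The inequalities leave only the triples in (f). For these, using \eqref{espin} for $B_3$, the variety $X$ is an even-dimensional quadric, and the only other $X_p$ is a maximal linear space. Theorem~\ref{tquad}(ii) completes the proof of (II).

\medskip
{\bf Part (III).} Let $\mathfrak n$ be the homogeneous maximal ideal of $\tZ$. A centralizer subalgebra of $\tB^{2,2}$ maps onto $\tZ/\mathfrak n^2$. We have $\dim\mathfrak n/\mathfrak n^2\ge\dim\mathfrak h$, and the inequality is strict if there is more than one component. By (F3), the category is wild unless $\dim\mathfrak h=1$, or $\dim\mathfrak h=2$ and $\W=\G\Hh$.

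Let $\dim\mathfrak h=1$. If $\W=\G\Hh$, then $\tB\cong\C[t]$, and the claim is clear. Otherwise $\tZ\cong\C[x,y]/(xy)$ and $\tB=\End(\tZ\oplus\tZ/(x))$. This algebra is given by a loop $x$ and two opposite arrows whose products with the loop vanish. Its finite-dimensional nilpotent quotients are special biserial, as in \cite{GePo}. The type is infinite because $\edim\tZ/\mathfrak n^2=2$.

Let $\dim\mathfrak h=2$ and $\W=\G\Hh$. Then $\tB=\tZ=R_0$ is a polynomial ring in two variables. The images $V_\G$ and $V_\Hh$ of $\fm_\G$ and $\fm_\Hh$ together span $\mathfrak n/\mathfrak n^2$. The quadratic parts of the relations of $\tB^{m,n}$ form the space
\[
0\ \ (n\ge3),\qquad S^2V_\Hh\ \ (m>n=2),\qquad S^2V_\G+S^2V_\Hh\ \ (m=n=2).
\]
The last space always contains a non-degenerate form. The middle one does if and only if $\fm_\Hh\tZ=\mathfrak n$, that is, $\G=\W$. Now (F3) completes the proof.\qed

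\section{The case of a reducible group $\W$}\label{s5}

Part (III) holds for every $\W$, so let $n=1$. Decompose the triple into irreducible factors $(\W_i,\G_i,\Hh_i)$. By (S3), $\tB^{\infty,1}$ and $\tB^{1,1}$ are the tensor products of the corresponding algebras of the factors. A factor with $\G_i=\W_i$ contributes $\C$. For $m=1$, so does a factor with $\Hh_i=\W_i$. Discard these factors. If none is left, the category is semi-simple, and if one is left, Theorem~\ref{tmain} applies. The remaining case is the following, which for $m=\infty$ is \cite[Theorem~4.1]{DM}.

\begin{theorem}\label{tred}
Let $n=1$, and suppose that at least two factors are left. Then $\HH$ is of infinite type. It is tame if and only if exactly two factors are left and one of the following holds:
\begin{enumerate}[\rm(1)]
\item $m=1$, and each factor has exactly two double cosets;
\item $m=2$, both $\G_i$ are of chain type, one factor has $\Hh_i=\W_i$, and the other either has $\Hh_i=\W_i$ or is $(A_1,e,e)$;
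\item $m\ge3$, one factor is $(A_1,e,A_1)$, and the other is $(A_1,e,A_1)$ or $(A_1,e,e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=1$. The quiver of each factor has at least two vertices. It is connected by \eqref{ehom} and Nakayama's lemma, and it is symmetric by duality. So the separated quiver of the tensor product contains a square. It contains a cube if there are at least three factors, and a $2\times3$ grid if some factor has at least three vertices. In both cases the algebra is wild by (F1). In the remaining case (1), each $X_p$ is a product of closed orbits and whole flag varieties, so Lemma~\ref{lsmooth} applies.

Let $m\ge2$. Since $\edim\tC$ is additive over the factors, the type is infinite. It is wild unless there are exactly two factors, both with $\G_i$ of chain type. In that case
\[
\tC=\C[x,y]/(x^k,y^l),\qquad H^*(X_0)=\C[x,y]/(x^i,y^j),\qquad k,l\ge2.
\]
By (F3), $\tC/\fm^m$ is tame if $m=2$ or $k=l=2$, and wild otherwise. This settles the case $X_0=X$ and gives a necessary condition in general.

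If $X_0\ne X$, then $\zeta$ is a non-zero scalar multiple of $x^{k-i}y^{l-j}$. By Lemma~\ref{lclosed} the algebra is wild unless, after renumbering, $i=k$ and $j=l-1=1$. Then the first factor has $\Hh_1=\W_1$ and the second is $(A_1,e,e)$. If moreover $m=2$ or $k=2$, then $\tB^{m,1}$ is a quotient of $\C[x]/(x^2)\otimes\tE((1,1);\infty)$. This algebra is tame by \cite[Lemma~4.2]{DM}.
\end{proof}

\begin{thebibliography}{GePo}\small
\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel, Koszul duality patterns in representation theory, J. Amer. Math. Soc. 9 (1996).
\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, Compositio Math. 41 (1980).
\bibitem[BKM]{BKM} Th.~Br\"ustle, S.~K\"onig, V.~Mazorchuk, The coinvariant algebra and representation types of blocks of category $\mathcal O$, Bull. London Math. Soc. 33 (2001).
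\bibitem[CB]{CB} W.~Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, J. London Math. Soc. 40 (1989).
\bibitem[DS]{DS} P.~Dowbor, A.~Skowro\'nski, On Galois coverings of tame algebras, Arch. Math. 44 (1985).
\bibitem[Dr1]{Dr1} Yu.~Drozd, Representations of commutative algebras, Funct. Anal. Appl. 6 (1972).
\bibitem[Dr2]{Dr2} Yu.~Drozd, Tame and wild matrix problems, Lecture Notes in Math. 832, Springer, 1980.
\bibitem[DM]{DM} Yu.~Drozd, V.~Mazorchuk, Representation type of ${}^{\infty}_{\,\lambda}\mathcal H^1_\mu$, Q. J. Math. 57 (2006); arXiv:math/0412301.
\bibitem[DZ]{DZ} H.~Duan, X.~Zhao, The Chow rings of generalized Grassmannians, Found. Comput. Math. 10 (2010); arXiv:math/0511332.
\bibitem[FPN]{FPN} V.~Futorny, D.~Nakano, R.~Pollack, Representation type of the blocks of category $\mathcal O$, Q. J. Math. 52 (2001).
\bibitem[Ga]{Ga} P.~Gabriel, Finite representation type is open, Lecture Notes in Math. 488, Springer, 1975.
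\bibitem[Ge]{Ge} Ch.~Geiss, On degenerations of tame and wild algebras, Arch. Math. 64 (1995).
\bibitem[GePo]{GePo} I.~Gelfand, V.~Ponomarev, Indecomposable representations of the Lorentz group, Russian Math. Surveys 23 (1968).
\bibitem[GP]{GP} I.~Gordon, A.~Premet, Block representation type of reduced enveloping algebras, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[LW]{LW} A.~L\H{o}rincz, U.~Walther, On categories of equivariant $\mathcal D$-modules, Adv. Math. 351 (2019); arXiv:1806.02428.
\bibitem[Pe1]{Pe1} J.~A.~de la Pe\~na, On the dimension of the module-varieties of tame and wild algebras, Comm. Algebra 19 (1991).
\bibitem[Pe2]{Pe2} J.~A.~de la Pe\~na, Functors preserving tameness, Fund. Math. 137 (1991).
\bibitem[So1]{So1} W.~Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990).
\bibitem[So2]{So2} W.~Soergel, The combinatorics of Harish-Chandra bimodules, J. Reine Angew. Math. 429 (1992).
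\bibitem[St]{St} C.~Stroppel, A structure theorem for Harish-Chandra bimodules via coinvariants and Golod rings, J. Algebra 282 (2004).
\bibitem[Vu]{Vu} T.~Vu, On the functor relating Harish-Chandra bimodules and Soergel bimodules, arXiv:2507.17067.
\bibitem[WW]{WW} B.~Wald, J.~Waschb\"usch, Tame biserial algebras, J. Algebra 95 (1985).
\bibitem[Wi]{Wi} G.~Williamson, Singular Soergel bimodules, Int. Math. Res. Not. (2011); arXiv:1010.1283.
\end{thebibliography}

\end{document}
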